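\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{nntheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\String}{\mathrm{String}_{G}}
\newcommand{\Gau}{\mathrm{Gau}}
\newcommand{\gau}{\mathfrak{gau}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\calh}{\mathcal{H}}
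\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{A Direct Construction of the Smooth String Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Nikolaus, Sachse and
Wockel that the string group has a model as a metrizable Fr\'echet--Lie
group. The smooth structure comes from a single chart, the homotopy type
from a single obstruction group, and uniqueness from the conjugation
action on the gauge group. As a supplement we show that every string
group model which extends the compact group by the same gauge group is
isomorphic to this one.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a compact, simple and 1-connected Lie group. Its string group
is obtained by killing $\pi_3(G)\cong\Z$ while keeping all higher
homotopy groups. This prescribes a homotopy type which no
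finite-dimensional Lie group has. To do differential geometry with the
string group one therefore has to admit either infinite dimensions or
higher categorical structure.

We first recall what is known. Stolz \cite{Stolz} realized the string
group as a topological group. He starts with a principal
$PU(\calh)$-bundle $P\to G$ which is \emph{basic}, meaning that its class
generates $H^3(G,\Z)$, and takes the automorphisms of $P$ that cover left
translations. Nikolaus, Sachse and Wockel \cite{NSW} proved that the
smooth automorphisms of this kind form a Lie group $\String$ of the same
homotopy type. The constructions in \cite{BCSS,Hen,SP,LW,BMS,Bunk}
produce 2-groups or other higher smooth groups, and so prove different
statements. Our subject is the main theorem of \cite[Section 3]{NSW},
for which we know of no proof besides the original one.

\begin{nntheorem}[Theorem \ref{thm:main}]
Let $P\to G$ be a basic smooth principal $PU(\calh)$-bundle. There is
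exactly one Lie group structure on $\String$ for which
\[
 \Gau(P)\to\String\to G
\]
is an extension of Lie groups. With this structure $\String$ is a
metrizable Fr\'echet--Lie group and a smooth string group model for $G$.
\end{nntheorem}

The proof in \cite{NSW} rests on several substantial theories. The Lie
group structure is pulled back from Wockel's extension
$\Gau(P)\to\Aut(P)_0\to\Diff(G)_0$ \cite{Wockel}. The homotopy type is
found by comparing smooth and continuous gauge groups and quoting Stolz'
theorem. Uniqueness is derived from the classification of non-abelian
extensions of topological Lie algebras \cite{Neeb}, the regularity of
extensions of regular Lie groups, and the integration of Lie algebra
homomorphisms. We use none of these results.

Instead, in Section \ref{sec:families} we call a family of bundle
automorphisms smooth if it acts smoothly on $P$. Such families can
obviously be multiplied, and they are easily inverted. Section
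\ref{sec:string} then proves the theorem in three steps.
\begin{enumerate}
\item We exhibit one chart in which smooth families are the same as
smooth maps. Its translates are then automatically compatible and the
group operations automatically smooth, so there are no cocycles or
conjugation maps to examine. The same argument constructs $\Gau(P)$.
\item The orbit map $\String\to P$ is a fiber bundle. Its fiber is weakly
contractible, because one obstruction group vanishes and null-homotopies
can be written as products of exponentials.
\item An element of $PU(\calh)$ can be read off from its adjoint action
by an explicit formula. Hence the action on the gauge group determines
the smooth structure of $\String$.
\end{enumerate}
Beyond the homotopy groups of $G$ and $PU(\calh)$ up to the degrees
recalled below, the inputs are textbook tools: flows of vector fields,
obstruction theory, the Birkhoff--Kakutani theorem, and two facts from
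calculus stated in Appendix \ref{app:calculus}.

Uniqueness can also be understood in a wider sense, in which the
underlying group is allowed to vary. The argument in \cite{NSW} is in
fact phrased for two arbitrary extensions of $G$ by $\Gau(P)$. In that
generality the conclusion fails, as $\Gau(P)\times G$ shows; the
classification used there presupposes a fixed outer action. In Section
\ref{sec:comparison} we show that it does hold among string group models.

\begin{nntheorem}[Theorem \ref{thm:comparison}]
If $\Gau(P)\to E\to G$ is an extension of Lie groups with $\pi_3(E)=0$,
then $E$ and $\String$ are isomorphic as Lie groups over $G$.
\end{nntheorem}

That section and Appendix \ref{app:pu}, which serves it, are not used in
the proof of Theorem \ref{thm:main}. We do not treat the 2-group results
of \cite{NSW}.

Several ideas below are borrowed. The group, and the plan of comparing it
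with $P$ by evaluation, are due to Stolz; Proposition
\ref{prop:contractible} is a smooth version of \cite[Lemma 5.6]{Stolz}.
Testing smoothness on families is the usual practice in diffeology and in
the convenient calculus \cite{KM}. The exponential chart of the gauge
group is the one from \cite{Wockel}, and lifting maps of the base by
parallel transport is a familiar device (cf.\ \cite{ACMM,BMS}). Factoring
a homotopy into exponentials is a classical trick, and the formula in
Lemma \ref{lem:ad} comes from the usual proof that automorphisms of
$B(\calh)$ are inner. In Section \ref{sec:comparison} we recover the base
from the centroid of the gauge algebra, as Lecomte \cite{Lecomte} and
G\"undo\u{g}an \cite{Gundogan} do for finite-dimensional fibers.

\section{Preliminaries on families of automorphisms}\label{sec:families}

Manifolds and Lie groups may be infinite-dimensional; the conventions are
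in Appendix \ref{app:calculus}. The following notation is fixed
throughout.
\begin{itemize}
\item $G$ is a compact, simple and 1-connected Lie group with unit $e$
and Lie algebra $\fg$. It is 2-connected and $\pi_3(G)\cong\Z$
\cite{Bott}.
\item $\calh$ is a separable infinite-dimensional complex Hilbert space
and $K=PU(\calh)$ carries the norm topology. This Banach--Lie group is a
$K(\Z,2)$, because $U(\calh)$ is contractible \cite{Kuiper}. Its Lie
algebra $\fk=\mathfrak u(\calh)/i\R$ carries the quotient norm, which is
$\Ad$-invariant. We fix an open ball $B\subset\fk$ around $0$ which
$\exp$ maps diffeomorphically onto an open subset of $K$.
\item $\pi\colon P\to G$ is a basic smooth principal $K$-bundle, and
$p_0\in\pi^{-1}(e)$. By the Hurewicz theorem, being basic means that the
connecting map $\pi_3(G)\to\pi_2(K)$ is an isomorphism.
\end{itemize}
As in \cite{NSW}, the bundle $P$ is part of the data. It exists by
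\cite{MW}, where it is shown that over a finite-dimensional manifold
every continuous principal bundle with Lie structure group is isomorphic
to a smooth one, and that continuously isomorphic smooth bundles are
smoothly isomorphic.

\begin{definition}
$\String$ is the group of $K$-equivariant diffeomorphisms $f$ of $P$
for which there is an element $Q(f)\in G$ with $\pi(f(p))=Q(f)\pi(p)$ for
all $p$. The kernel of the homomorphism $Q\colon\String\to G$ is the
\emph{gauge group} $\Gau(P)$.
\end{definition}

For $p,p'$ in the same fiber define $\delta(p,p')\in K$ by
$p'=p\cdot\delta(p,p')$. Local trivializations show that $\delta$ depends
smoothly on $p$ and $p'$. Setting $\hat\varphi(p)=\delta(p,\varphi(p))$
identifies $\Gau(P)$ with the group of smooth maps $P\to K$ satisfying
$\hat\varphi(pk)=k^{-1}\hat\varphi(p)k$, under pointwise multiplication.
The \emph{gauge algebra} $\gau(P)$ consists of the smooth maps
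$\xi\colon P\to\fk$ with $\xi(pk)=\Ad(k^{-1})\xi(p)$. It is the Fr\'echet
space of smooth sections of $P\times_K\fk$. We define
\[
 \Exp\colon\gau(P)\to\Gau(P),\qquad (\Exp\xi)(p)=p\cdot\exp\xi(p).
\]
Since $G$ is compact, $W=\{\xi\mid\xi(P)\subset B\}$ is open in
$\gau(P)$. Since $B$ is $\Ad$-invariant, $\Exp$ maps $W$ bijectively onto
$\{\varphi\mid\hat\varphi(P)\subset\exp B\}$.

We will need elements of $\gau(P)$ that are constant near a given point.
For $p\in P$ choose a local section $\tau$ with $\tau(\pi(p))=p$, and a
smooth function $\chi\colon G\to[0,1]$, supported in the domain of
$\tau$, which is $1$ on an open neighborhood $V$ of $\pi(p)$. For
$b\in\fk$ put
\begin{equation}\label{eq:const}
 \xi_b(\tau(x)k)=\chi(x)\Ad(k^{-1})b
\end{equation}
and extend by zero. Then $b\mapsto\xi_b\in\gau(P)$ is continuous and
linear, $\sup\|\xi_b\|\le\|b\|$, and $\xi_b\circ\tau=b$ on $V$.

\begin{definition}
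A map $f\colon T\to\String$ from a Fr\'echet manifold is a \emph{smooth
family} if the map $T\times P\to P$, $(t,p)\mapsto f(t)(p)$, is smooth.
\end{definition}

\begin{lemma}\label{lem:families}
Pointwise products and inverses of smooth families are smooth families.
If $f$ is a smooth family, then $Q\circ f$ is smooth.
\end{lemma}

\begin{proof}
Products are handled by the chain rule, and $Q(f(t))=\pi(f(t)(p_0))$. For
inverses put $y=Q(f(t))^{-1}\pi(p)$ and take a local section $\tau$
around $y$. Then
$f(t)^{-1}(p)=\tau(y)\cdot\delta\big(f(t)(\tau(y)),p\big)$, which is
smooth in $(t,p)$.
\end{proof}

\begin{lemma}\label{lem:lift}
There are a coordinate neighborhood $O$ of $e$ and a smooth family
$s\colon O\to\String$ with $Q(s(g))=g$ and $s(e)=\id$. Moreover, $Q$ is
surjective.
\end{lemma}

\begin{proof}
Choose a connection on $P$, using a partition of unity on $G$. For
$X\in\fg$ take the horizontal lift of the right-invariant vector field on
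$G$ with value $X$ at $e$. This is a $K$-invariant vector field on the
Banach manifold $P$. As $P/K$ is compact, its flow exists for a uniform
time, and hence for all times. The time-one map is equivariant, covers
left translation by $\exp X$, and is jointly smooth in $X$ and $p$
\cite[Chapter IV]{Lang}. For small $X$ we call it $s(\exp X)$. Finally,
$O$ generates the connected group $G$.
\end{proof}

\section{The string group as a Fr\'echet--Lie group}\label{sec:string}

We use the notions of \cite{NSW}. An \emph{extension of Lie groups} is an
exact sequence $A\to E\to G$ of Lie groups which makes $E$ a smooth
locally trivial principal $A$-bundle over $G$.

\begin{definition}
A \emph{smooth string group model} for $G$ is a smooth homomorphism
$q\colon E\to G$ of Lie groups such that $q$ is a Serre fibration,
$\pi_i(E)=0$ for $i\le3$, and $\pi_i(q)$ is bijective for $i>3$.
\end{definition}

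\begin{proposition}\label{prop:lie}
The groups $\String$ and $\Gau(P)$ have metrizable Fr\'echet--Lie group
structures for which the smooth maps from Fr\'echet manifolds are exactly
the smooth families. With these structures,
\begin{equation}\label{eq:ext}
 \Gau(P)\to\String\xrightarrow{Q}G
\end{equation}
is an extension of Lie groups.
\end{proposition}

\begin{proof}
Consider the injective map
\[
 \Phi\colon O\times W\to\String,\qquad \Phi(g,\xi)=s(g)\circ\Exp\xi,
\]
and call its image $U$. It is a smooth family, because
$(\xi,p)\mapsto\xi(p)$ is smooth (Proposition \ref{prop:explaw}). We
claim:
\begin{quote}
$(*)$ If $f\colon T\to\String$ is a smooth family, then $f^{-1}(U)$ is
open and $\Phi^{-1}\circ f$ is smooth on it.
\end{quote}
The map $g=Q\circ f$ is smooth, so we may assume that it takes values in
$O$. Then $\varphi_t=s(g(t))^{-1}f(t)$ is a smooth family in $\Gau(P)$,
and $\hat\varphi_t(p)$ is smooth in $(t,p)$. The condition
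$\hat\varphi_t(p)\in\exp B$ depends only on $(t,\pi(p))$ and defines an
open subset of $T\times G$. As $G$ is compact, the set of those $t$ for
which it holds for all $p$ is open. This set is $f^{-1}(U)$. On it we
have $\Phi^{-1}(f(t))=(g(t),\log\circ\,\hat\varphi_t)$, which is smooth
by Proposition \ref{prop:explaw}. This proves $(*)$.

Applying $(*)$ to the families $h^{-1}h'\Phi$ shows that the maps
$h\Phi$, for $h\in\String$, form a smooth atlas. Applying it to $h^{-1}f$
shows that every smooth family $f$ is a smooth map. Conversely, a smooth
map factors locally through some $h\Phi$, and so is a smooth family. In
particular the identity of $\String$ is a smooth family. Hence the
evaluations $\String\to P$ are continuous, and since they separate
points, $\String$ is Hausdorff.

The two projections $\String\times\String\to\String$ are smooth families
as well. By Lemma \ref{lem:families}, multiplication and inversion are
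therefore smooth. A first countable Hausdorff group is metrizable by the
Birkhoff--Kakutani theorem.

Replacing $O$ by $\{e\}$, the same argument applies to $\Gau(P)$.
Finally, the bijection
\begin{equation}\label{eq:triv}
 O\times\Gau(P)\to Q^{-1}(O),\qquad(g,\varphi)\mapsto s(g)\varphi,
\end{equation}
and its inverse $f\mapsto(Q(f),s(Q(f))^{-1}f)$ are smooth by Lemma
\ref{lem:families}. The left translates of \eqref{eq:triv} trivialize $Q$
near every point of $G$.
\end{proof}

Since $\Exp|_W$ is a chart, the structure obtained on $\Gau(P)$ is the
one used in \cite{Wockel,NSW}. Its Lie algebra is $\gau(P)$ with the
pointwise bracket, because each map $\varphi\mapsto\hat\varphi(p)$ is a
smooth homomorphism with derivative $\xi\mapsto\xi(p)$.

We turn to the homotopy type. The stabilizer of $p_0$ in $\String$ is
the based gauge group
$\Gau_*(P)=\{\varphi\in\Gau(P)\mid\hat\varphi(p_0)=1\}$.

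\begin{proposition}\label{prop:contractible}
The group $\Gau_*(P)$ is weakly contractible.
\end{proposition}

\begin{proof}
Let $\varphi\colon S^m\to\Gau_*(P)$ be continuous, $m\ge0$. We regard
$\varphi$ as a continuous section, over $S^m\times G$, of the bundle of
groups $P\times_KK$ associated to the conjugation action. It equals $1$
on $S^m\times\{e\}$.

First we connect $1$ to $\varphi$ by a homotopy $\varphi_t$ of continuous
sections that equal $1$ on $S^m\times\{e\}$. The fiber is a $K(\Z,2)$ and
$G$ is simply connected, so the only obstruction
\cite[Part III]{Steenrod} lies in
\[
 H^3\big(([0,1],\{0,1\})\times S^m\times(G,e),\Z\big)\cong
 H^2\big(S^m\times(G,e),\Z\big).
\]
This group vanishes because $G$ is 2-connected.

By compactness, $\varphi_{i/r}\varphi_{(i-1)/r}^{-1}$ takes values in
$\exp B$ for $i=1,\dots,r$ if $r$ is large. Taking logarithms gives
\[
 \varphi=\exp\zeta_r\cdots\exp\zeta_1,
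\]
where the $\zeta_i$ are continuous sections of $P\times_K\fk$ over
$S^m\times G$ that vanish on $S^m\times\{e\}$. With a partition of unity,
approximate each $\zeta_i$ uniformly by a smooth section, that is, by a
smooth map $\eta_i\colon S^m\to\gau(P)$. We may assume
$\eta_i(z)(p_0)=0$: otherwise subtract the small element $\xi_b$ from
\eqref{eq:const}, formed at $p_0$ with $b=\eta_i(z)(p_0)$.

If the approximations are close enough, the continuous map
\[
 \varphi\cdot(\Exp\eta_r\cdots\Exp\eta_1)^{-1}\colon S^m\to\Gau_*(P)
\]
is uniformly so close to $1$ that it takes values in the chart domain
$\Exp(W)$. It is then equal to $\Exp\eta_0$ for a continuous map
$\eta_0\colon S^m\to W$ with $\eta_0(z)(p_0)=0$. The map $\Exp$ is a
smooth family and hence continuous on all of $\gau(P)$. Thus
\[
 t\mapsto\Exp(t\eta_0)\Exp(t\eta_r)\cdots\Exp(t\eta_1)
\]
is a homotopy from $1$ to $\varphi$ in $\Gau_*(P)$.
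\end{proof}

\begin{proposition}\label{prop:model}
The map $\ev\colon\String\to P$, $f\mapsto f(p_0)$, is a weak homotopy
equivalence, and $Q$ is a smooth string group model.
\end{proposition}

\begin{proof}
Form $\xi_b$ at $p_0$. Then
$\ev(s(g)\Exp\xi_b)=s(g)(p_0)\cdot\exp b$. For $(g,b)\in O\times B$ the
right hand side is a parametrization of an open neighborhood of $p_0$, so
$\ev$ has a continuous section there. The action of $\String$ on $P$ is
transitive, since $Q$ is surjective and the elements $\Exp\xi_b$ generate
a group that is transitive on the connected fiber $\pi^{-1}(e)$. Hence
$\ev$ is a locally trivial bundle with fiber $\Gau_*(P)$. By Proposition
\ref{prop:contractible} it is a weak equivalence.

The map $Q=\pi\circ\ev$ is locally trivial and so a Serre fibration. The
only non-trivial homotopy group of $K$ is $\pi_2(K)$, the connecting map
$\pi_3(G)\to\pi_2(K)$ is bijective, and $G$ is 2-connected. The homotopy
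sequence of $P\to G$ thus gives $\pi_i(P)=0$ for $i\le3$ and
$\pi_i(P)\cong\pi_i(G)$ for $i>3$.
\end{proof}

For uniqueness we need to detect smoothness in $K$ by the adjoint action.
Fix a unit vector $w\in\calh$, and for $v\in\calh$ let $r_v$ be the
operator $x\mapsto\langle x,w\rangle v$. We identify the complexification
$\fk_\C$ with $B(\calh)/\C1$.

\begin{lemma}\label{lem:ad}
Let $T$ be a finite-dimensional manifold and $c\colon T\to K$ any map. If
$t\mapsto\Ad(c(t))b$ is smooth for each $b\in\fk$, then $c$ is smooth.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem there is a bounded functional $\omega$ on
$B(\calh)$ with $\omega(1)=1$ that vanishes on compact operators. The
bounded map $j\colon\fk_\C\to B(\calh)$, $j[a]=a-\omega(a)1$, satisfies
$j[a]=a$ for compact $a$. Write $c(t)=[u_t]$ with $u_t$ unitary, fix
$t_0\in T$ and put $w'=u_{t_0}w$. Then
\[
 R(t)v:=j\big(\Ad(c(t))[r_v]\big)w'=u_tr_vu_t^{-1}w'
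 =\langle w',u_tw\rangle\,u_tv .
\]
The defining expression is smooth in $t$ for each $v$, so
$R\colon T\to B(\calh)$ is smooth by Lemma \ref{lem:strong}. The last
expression shows that $R(t)$ is a multiple of $u_t$ and that
$R(t_0)\neq0$. Near $t_0$, the map $t\mapsto R(t)/\|R(t)w\|$ is therefore
a smooth lift of $c$ to $U(\calh)$.
\end{proof}

\begin{theorem}\label{thm:main}
There is exactly one Lie group structure on $\String$ for which
\eqref{eq:ext} is an extension of Lie groups. With this structure
$\String$ is a metrizable Fr\'echet--Lie group and $Q$ is a smooth string
group model.
\end{theorem}

\begin{proof}
After Propositions \ref{prop:lie} and \ref{prop:model}, only uniqueness
is left. Take a second such structure, and a section $\sigma$ of $Q$ near
$e$ that is smooth for it. Write $\sigma(g)=s(g)a_g$ with
$a_g\in\Gau(P)$.

For either structure, conjugation is a smooth action of $\String$ on
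$\Gau(P)$. Its derivative at the identity is a smooth action $\Ad$ on
$\gau(P)$. It is given by $\Ad(f)\xi=\xi\circ f^{-1}$ in both cases.
Hence
\[
 g\mapsto\Ad(a_g)\xi=\Ad(s(g)^{-1})\Ad(\sigma(g))\xi
\]
is smooth for each $\xi\in\gau(P)$. Take $\xi=\xi_b$ as in
\eqref{eq:const} and evaluate at $\tau(x)$ for $x\in V$. We find that
$\Ad\big(\hat a_g(\tau(x))\big)b$ is smooth in $(g,x)$ for each
$b\in\fk$. By Lemma \ref{lem:ad}, $\hat a_g(\tau(x))$ is smooth in
$(g,x)$. The sets $V$ cover $G$, so $g\mapsto a_g$ is a smooth family and
hence a smooth map to $\Gau(P)$.

The trivializations $(g,\varphi)\mapsto s(g)\varphi$ and
$(g,\varphi)\mapsto\sigma(g)\varphi$ of the two structures thus differ by
the diffeomorphism $(g,\varphi)\mapsto(g,a_g\varphi)$. So the structures
agree near the identity, and by translation they agree everywhere.
\end{proof}

\section{Comparison with other extensions}\label{sec:comparison}

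We now allow the group in the middle of \eqref{eq:ext} to vary. Let
$\Gau(P)\to E\xrightarrow{q}G$ be an arbitrary extension of Lie groups.
Conjugation induces a smooth action $\Ad$ of $E$ on $\gau(P)$ by Lie
algebra automorphisms. We first reconstruct from it an action on $P$.

\begin{proposition}\label{prop:action}
The action of $\Gau(P)$ on $P$ extends to a smooth action of $E$ by
$K$-equivariant diffeomorphisms.
\end{proposition}

\begin{proof}
Let $\varepsilon_p\colon\gau(P)\to\fk$ be evaluation at $p$. We have
$\varepsilon_{pk}=\Ad(k^{-1})\varepsilon_p$. As $\Ad$ is injective on
$K$, the elements \eqref{eq:const} show that $\varepsilon_p$ determines
$p$. We want to define $h\cdot p$ for $h\in E$ by
\begin{equation}\label{eq:action}
 \varepsilon_{h\cdot p}=\varepsilon_p\circ\Ad(h^{-1}).
\end{equation}
For $h\in\Gau(P)$ this is the given action.

Let $\theta\colon\gau(P)\to\fk$ be a surjective homomorphism and
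$\lambda\in C^\infty(G,\R)$. We have
$[\theta(\lambda\xi),\theta(\eta)]=[\theta(\xi),\theta(\lambda\eta)]$,
and $\fk$ has trivial center (Lemma \ref{lem:pu}). Hence
$\theta(\xi)\mapsto\theta(\lambda\xi)$ is a well-defined linear map of
$\fk$. It commutes with $\ad\fk$, so it is a real scalar, by the same
lemma. These scalars form a character of $C^\infty(G,\R)$, which is
evaluation at a point $x$ because $G$ is compact. Thus
\begin{equation}\label{eq:point}
 \theta(\lambda\xi)=\lambda(x)\theta(\xi).
\end{equation}
By Taylor's formula, an element of $\gau(P)$ that vanishes over $x$ is a
finite sum $\sum\lambda_i\eta_i$ with $\lambda_i(x)=0$. So $\theta$
factors through $\varepsilon_p$ for each $p\in\pi^{-1}(x)$.

Choose a smooth local section $\sigma$ of $q$ with $\sigma(e)=1$. Choose
$\tau$, $V$, $\xi_b$ as in \eqref{eq:const} around a given point
$y_0\in G$, and apply the above to
\[
 \theta_{g,y}=\varepsilon_{\tau(y)}\circ\Ad(\sigma(g)^{-1}).
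\]
For each $\xi$, the element $\theta_{g,y}(\xi)$ is smooth in $(g,y)$.
Using \eqref{eq:point} with $\theta_{g,y}(\xi)\ne0$, we see that
$\lambda(x(g,y))$ is smooth for every $\lambda$. Hence the point
$x=x(g,y)$ depends smoothly on $(g,y)$, and $x(e,y)=y$. Near $(e,y_0)$ it
lies in $V$, and there
\[
 \theta_{g,y}=\beta_{g,y}\circ\varepsilon_{\tau(x)},\qquad\text{where}
 \quad\beta_{g,y}(b)=\theta_{g,y}(\xi_b).
\]
The bounded endomorphisms $\beta_{g,y}$ of the Lie algebra $\fk$ are
smooth in norm by Lemma \ref{lem:strong}, and $\beta_{e,y}=\id$. By
Lemmas \ref{lem:pu} and \ref{lem:ad}, near $(e,y_0)$ we have
$\beta_{g,y}=\Ad(c(g,y))$ with a smooth $K$-valued map $c$. So
\eqref{eq:action} is solved by
$\sigma(g)\cdot\tau(y)k=\tau(x(g,y))\,c(g,y)^{-1}k$.

By compactness of $G$ there is a neighborhood $O'$ of $e$ such that
\eqref{eq:action} has a solution for all $h\in q^{-1}(O')$ and $p\in P$,
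and this solution is smooth in $(h,p)$. Formula \eqref{eq:action} is
compatible with products, and every element of $E$ is a product of
elements of $q^{-1}(O')$. It therefore defines a smooth action of $E$,
which commutes with $K$.
\end{proof}

\begin{theorem}\label{thm:comparison}
If $\pi_3(E)=0$, in particular if $q$ is a smooth string group model,
then there is an isomorphism of Lie groups $E\to\String$ that commutes
with the projections to $G$.
\end{theorem}

\begin{proof}
The action of $E$ on $P$ descends to a smooth action $(g,x)\mapsto g*x$
of the group $G$ on the manifold $P/K=G$. We claim that the orbit map
$o(g)=g*e$ is a diffeomorphism.

The map $E\to P$, $h\mapsto h\cdot p_0$, is a map of bundles over $o$. On
the fibers over $e$ it is $\ev\colon\Gau(P)\to\pi^{-1}(e)$, a bundle with
weakly contractible fiber. The connecting map
$\pi_3(G)\to\pi_2(\Gau(P))$ of $E$ is injective, since $\pi_3(E)=0$. By
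naturality $\pi_3(o)$ is injective, so $o^*$ is non-zero on $H^3(G,\R)$.

By averaging, represent a generator of $H^3(G,\R)$ by a closed form that
is invariant under the action $*$. Its pullback $\alpha$ along $o$ is
left-invariant, closed and not exact. Left-invariant forms compute
$H^*(G,\R)$, and $H^3(G,\R)$ is spanned by the bi-invariant form
$\Omega(X,Y,Z)=\langle X,[Y,Z]\rangle$, for an invariant inner product on
$\fg$ \cite{CE}. So $\alpha=\kappa\Omega+d\gamma$ with $\kappa\neq0$ and
$\gamma$ a left-invariant 2-form.

Let $X\in\ker(d_eo)$, viewed as a left-invariant vector field. Then
$\iota_X\alpha=0$, and hence $L_X\alpha=0$. After averaging $\gamma$ over
right translations by the closure of $\exp(\R X)$ we may assume
$L_X\gamma=0$. Then $\iota_Xd\gamma=-d\iota_X\gamma$, and so
\[
 0=\alpha(X,Y,Z)=\kappa\langle X,[Y,Z]\rangle+\gamma(X,[Y,Z])
 \qquad\text{for all }Y,Z\in\fg.
\]
As $\fg=[\fg,\fg]$, we may replace $[Y,Z]$ by $X$. This gives
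$\kappa\langle X,X\rangle=0$, so $X=0$. By equivariance $o$ is a local
diffeomorphism. It is a covering since $G$ is compact, and a
diffeomorphism since $G$ is 1-connected.

Let $P'$ be $P$ with the projection $o^{-1}\circ\pi$. This bundle is
basic, and the action of $E$ on it covers left translations. By
Proposition \ref{prop:lie} we obtain a smooth homomorphism from $E$ to
the group $\String(P')$ built from $P'$. It induces the identity on
$\Gau(P)=\Gau(P')$ and on $G$, so local trivializations show that it is
an isomorphism of Lie groups.

The class of $P'$ is $\pm[P]$. Twisting the $K$-action on $P'$ by a
complex conjugation of $\calh$ reverses the sign, and changes neither
$\String(P')$ nor its smooth families. We may thus assume $[P']=[P]$.
Then $P'$ and $P$ are smoothly isomorphic \cite{MW}, and conjugation by
an isomorphism identifies $\String(P')$ with $\String$ over $G$.
\end{proof}

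\appendix

\section{Calculus in locally convex spaces}\label{app:calculus}

We call a map between open subsets of locally convex spaces smooth if it
is continuous and all its iterated directional derivatives exist and are
jointly continuous in the point and the directions. Manifolds and Lie
groups are formed with this notion, as in \cite{NSW}.

The \emph{exponential law} states that, for manifolds $T$ and $M$ with
metrizable model spaces and a locally convex space $F$, a map
$T\to C^\infty(M,F)$ is smooth if and only if the associated map
$T\times M\to F$ is smooth \cite[Theorem B]{AS}. Restriction along
finitely many local sections embeds $\gau(P)$ as a closed subspace of a
product $\prod_iC^\infty(V_i,\fk)$ with $V_i\subset G$ open. The
exponential law thus takes the following form.

\begin{proposition}\label{prop:explaw}
A map $\eta\colon T\to\gau(P)$ from a Fr\'echet manifold is smooth if and
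only if $(t,p)\mapsto\eta(t)(p)$ is smooth on $T\times P$.
\end{proposition}

The second fact is a standard consequence of uniform boundedness.

\begin{lemma}\label{lem:strong}
Let $T$ be a finite-dimensional manifold and let $A(t)$, $t\in T$, be
bounded operators on a Banach space. If $t\mapsto A(t)v$ is smooth for
each vector $v$, then $A$ is smooth in the operator norm.
\end{lemma}

\begin{proof}
Work in a chart. By the Banach--Steinhaus theorem and induction, the
pointwise partial derivatives of $A$ of every order are bounded
operators, with norms bounded on compact sets. Taylor's formula with
second order remainder then shows that each of them is differentiable in
norm, with the expected derivative.
\end{proof}

\section{A rigidity property of the projective unitary algebra}
\label{app:pu}

Here we prove the facts about $\fk$ that were used in Proposition
\ref{prop:action}.

\begin{lemma}\label{lem:pu}
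The center of $\fk$ is trivial, and every linear map $\fk\to\fk$ that
commutes with $\ad\fk$ is a scalar. Every bounded Lie algebra
endomorphism of $\fk$ sufficiently close to the identity in norm lies in
$\Ad(K)$.
\end{lemma}

\begin{proof}
We complexify all maps. Write operators as block matrices for
$\calh=\C w\oplus w^\perp$. This splits $\fk_\C$ into the eigenspaces
$V_{-1},V_0,V_1$ of $A=\ad[r_w]$. Here
$V_{-1}=\{[r_v]\mid v\perp w\}\cong w^\perp$, and $V_0\cong B(w^\perp)$
acts on $V_{-1}$ in the standard way.

Suppose that $[a]$ commutes with $V_{-1}$. For $v\perp w$ the operator
$ar_v-r_va$ is then a scalar of finite rank, hence zero. Applying it to
$w$ gives $av=\langle aw,w\rangle v$, and so $[a]\in V_{-1}$. Thus
$V_{-1}$ is its own centralizer. A central element lies in
$V_{-1}\cap V_0$ and is zero. We also obtain:
\begin{quote}
$(**)$ A linear map $L$ that commutes with $A$ and with $\ad V_{-1}$, and
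vanishes on $V_{-1}$, is zero.
\end{quote}
Indeed, $L$ preserves each $V_i$. If it vanishes on $V_{i-1}$ and
$b\in V_i$, then $[V_{-1},Lb]=L[V_{-1},b]=0$. For $i=0,1$ this gives
$Lb\in V_{-1}\cap V_i=0$.

If $L$ commutes with $\ad\fk$, then $L|_{V_{-1}}$ commutes with
$B(w^\perp)$ and is a scalar $\mu$. By $(**)$ we have $L=\mu$, and $\mu$
is real if $L$ preserves $\fk$.

Next let $D$ be a bounded derivation of $\fk$. After subtracting an inner
derivation of $\fk_\C$ we may assume $D[r_w]\in V_0$. Then
$DA-AD=\ad(D[r_w])$ preserves each $V_i$. But a commutator with $A$ has
zero diagonal blocks, so $DA=AD$. Subtracting an element of $\ad V_0$, we
may further assume $D|_{V_{-1}}=0$. Now $D$ commutes with $\ad V_{-1}$,
and $D=0$ by $(**)$. The original derivation is therefore $\ad b$ for
some $b\in\fk_\C$, and $b\in\fk$ because the center is trivial.

Finally let $\beta$ be an endomorphism close to the identity and put
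$D=\log\beta$. On bounded bilinear maps $\nu\colon\fk\times\fk\to\fk$
define
$\Delta\nu=\nu(D\cdot,\cdot)+\nu(\cdot,D\cdot)-D\circ\nu$. Then
$e^\Delta\nu=\beta^{-1}\nu(\beta\cdot,\beta\cdot)$, so $e^\Delta$ fixes
the Lie bracket. As $\Delta$ is small, $e^\Delta-1$ is the product of an
invertible operator with $\Delta$. Hence $\Delta$ annihilates the
bracket, which says that $D$ is a derivation. Thus
$\beta=e^{\ad b}=\Ad(\exp b)$ for some $b\in\fk$.
\end{proof}

\end{document}
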